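# The universal Kobayashi–Hitchin correspondence for arbitrary pairs on Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lübke and Teleman proved that a universal oriented holomorphic pair on a compact Hermitian manifold is polystable if and only if it solves a generalized Hermitian–Einstein equation, provided that the Hamiltonian action on the fibre is energy complete. We remove this hypothesis, together with the reductivity condition on the stabilizer, and we extend the correspondence to all pairs. Semistability is equivalent to solvability up to an arbitrarily small uniform error. An unstable pair has a unique optimal destabilizing reduction, whose weight computes the infimum of every $L^p$ norm of the Hermitian–Einstein operator. We also decide by a numerical criterion when this operator can be made to take its values in prescribed open convex invariant sets, and we determine the $L^p$ closure of the set of its spectra.

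## 0. Introduction

The Hermitian–Einstein equation carries information even about bundles on which it has no solution. Here are three instances, for a holomorphic vector bundle $\mathcal E$ on a compact Gauduchon manifold.

**Semistable bundles.** $\mathcal E$ is semistable if and only if the equation can be solved up to an arbitrarily small uniform error ([Ja] in the Kähler case, [NZ] in general).

**Unstable bundles.** There are metrics whose mean curvature approaches the Harder–Narasimhan type of $\mathcal E$ in $L^p$, $p<\infty$ ([DW], [Sib], [LZZ]).

**Curvature inequalities.** $\mathcal E$ has a metric with $i\Lambda F_h>0$ if and only if all its non-zero torsion free quotients have positive degree ([LZZ]; see also [Bra], [WYY]).

**The universal problem.** Let $G$ be a reductive normal subgroup of a complex reductive group $\hat G$ which acts holomorphically on a Kähler manifold $F$. Following Lübke and Teleman [LT], a *pair* $\beta=(\hat Q,\varphi)$ consists of a holomorphic $\hat G$-bundle and a holomorphic section of $\hat Q\times_{\hat G}F$. Higgs bundles, vortices and quiver bundles are examples. A moment map $\mu$ defines the Hermitian–Einstein operator
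$$\Phi(h)=\mathrm{pr}_{\mathfrak g}(i\Lambda F_h)+i\mu_h(\varphi)$$
on the reductions $h$ of $\hat Q$ to a maximal compact subgroup which have a fixed image in $\hat Q/G$. It also defines a weight $W(\zeta)$ for every $\zeta=(\xi,\rho)$, where $\xi$ is a Hermitian vector in $\mathfrak g$ and $\rho$ is a meromorphic reduction to the parabolic subgroup of $\xi$.

The main theorem of [LT] (Theorems 3.3 and 4.2 there) says that $\Phi$ has a zero if and only if $\beta$ is polystable. It assumes that the action is *energy complete*: every curve $e^{t\xi}y$, $t\ge0$, of finite energy converges in $F$. Its notion of polystability also requires the infinitesimal stabilizer of $\beta$ to be reductive.

This article has three goals.

I. To prove the correspondence for every Hamiltonian action on every Kähler manifold $F$, with no reductivity assumption on the stabilizer (Theorems 3.2 and 4.1).

II. To extend it to all pairs (Theorem 4.2). With the total volume normalized to $1$, we show that for $1\le p\le\infty$
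$$\inf_h\|\Phi(h)\|_{L^p}=\max\Big(0,\ \sup_{\xi\neq0}\frac{-W(\xi,\rho)}{|\xi|}\Big).$$
For an unstable pair the supremum is attained at a reduction which is unique up to rescaling $\xi$, and the continuity path converges to it.

III. To describe the range of $\Phi$. Given open convex invariant sets $U_x$ forming an open family, there is an $h$ with $\Phi(h)(x)\in U_x$ for all $x$ if and only if
$$W(\xi,\rho)>\int_X\ \inf_{u\in U_x}\langle u,\xi\rangle\qquad\text{whenever }\xi\neq 0$$
(Theorem 5.1). For connected $\hat G$, a function with values in the Weyl chamber is an $L^p$ limit of spectra of operators $\Phi(h)$ if and only if its mean lies in an explicit convex set (Corollary 5.4).

**Previous results.** The correspondence of [LT] builds on work of Banfield [Ba] and Mundet i Riera [Mu1]. The closest further results known to us are the following.

1. Trautwein [Tr] proved the semistable correspondence, the case $p=2$ of II, and the uniqueness of the optimal direction when the base is a Riemann surface. He assumes that $F$ is analytic, holomorphically aspherical and equivariantly convex at infinity, that $\mu$ is proper, and that a further boundedness condition (H) holds. None of this is needed here.
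2. Bruasse and Teleman [BT] constructed optimal destabilizing vectors for energy complete actions in finite dimension. Bruasse [Bru] treated bundles and holomorphic pairs on curves, and suggested that the same principle holds throughout gauge theory. Theorem 4.2 gives the existence and uniqueness he predicts. We do not construct a limiting graded pair.
3. For a vector bundle without section, II is essentially contained in [LZZ] and [CLZZ]. So is Theorem 5.1 when $U_x$ does not depend on $x$. We have not found Corollary 5.4 in the literature even for vector bundles.
4. In finite dimension, the duality between gradients and slopes at infinity is due to Kapovich–Leeb–Millson [KLM], Hirai–Sakabe [HS] and Hirai [Hi]. Mundet i Riera [Mu2] obtained a polystability criterion under growth conditions.

Our analysis uses the continuity path of Uhlenbeck–Yau [UY], and the limiting argument of Simpson [Si] as adapted in [LT] and [NZ]. The additional idea is to replace the moment map by the gradient of an *arbitrary* fibrewise convex function. This class is closed under sums, so a constraint on $\Phi$ can be imposed by adding a suitable function.

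**The structure of the article.** Section 1 is finite dimensional. Section 2 defines the stability conditions, and Section 3 proves the simple implication. Section 4 contains the existence theorems, and Section 5 studies the range of $\Phi$ and gives examples. Two analytic lemmas are proved in the Appendix.

**Notations and conventions.** $X$ is a connected compact complex manifold of dimension $n\ge1$, with a Hermitian metric $g$ of fundamental form $\omega$, and $P=i\Lambda\bar\partial\partial$. By [Ga] there is a unique probability measure $\nu=w\,vol_g$, with $w>0$ smooth, such that $\partial\bar\partial(w\omega^{n-1})=0$. Thus $\int Pu\,d\nu=0$ for all $u$. Integrals over $X$ and the norms $\|\cdot\|_p$ refer to $\nu$.

The groups need not be connected. We fix maximal compact subgroups $K\subset\hat K$ of $G\subset\hat G$ and put $\mathfrak p=i\mathfrak k$. We fix an invariant symmetric complex bilinear form $\langle\cdot,\cdot\rangle$ on $\hat{\mathfrak g}$, positive on $i\hat{\mathfrak k}$. The Kähler metric of $F$ is $K$-invariant, and $\mu:F\to\mathfrak k$ is a $\hat K$-equivariant moment map for $K$. Its sign is such that $\langle i\mu,\xi\rangle$ has gradient $\xi^\#$ for $\xi\in\mathfrak p$.

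We fix a $\hat K/K$-reduction $P_0$ of $\hat Q/G$, and write $\mathcal R$ for the set of smooth $\hat K$-reductions of $\hat Q$ over $P_0$. For $h\in\mathcal R$, the Chern connection is $\partial_h+\bar\partial$, its curvature is $F_h$, and $\kappa(h):=\mathrm{pr}_{\mathfrak g}(i\Lambda F_h)$. The infinitesimal stabilizer of $\beta$ is
$$\mathfrak g_\beta=\{v\in H^0(\hat Q\times_{\rm Ad}\mathfrak g)\mid v^\#(\varphi)=0\}.$$
The proofs use only the smoothness of $\varphi$. Numbered references to [LT] follow the arXiv version.

## 1. The finite dimensional theory

### 1.1 The symmetric space of reductions

Let $\mathcal M_x$ be the set of $\hat K$-orbits in $\hat Q_x$ lying over $P_0$. It is a copy of the Hadamard manifold $G/K$, and $\mathcal R$ is the space of smooth sections of $\mathcal M\to X$.

A frame $q\in h\in\mathcal M_x$ identifies $\mathfrak p$ with a subspace $\mathfrak p_h$ of $(\hat Q\times_{\rm Ad}\mathfrak g)_x$. The subspace does not depend on $q$, and the identification is defined up to $\hat K$. Invariant functions on $\mathfrak p$ and invariant subsets of $\mathfrak p$ therefore make sense in $\mathfrak p_h$. Let $v\mapsto v^*$ be the conjugation fixing $\mathfrak p_h$, and put $|v|^2=\langle v,v^*\rangle$. For $s\in\mathfrak p_h$ the operator $\operatorname{ad}s$ is self-adjoint.

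If $s\in\mathfrak p_h$ is represented by $\xi$ in the frame $q$, put $he^s:=qe^{-\xi/2}\hat K$. For vector bundles this is the metric $h(e^s\cdot,\cdot)$. Then $T_h\mathcal M_x=\mathfrak p_h$, the curves $he^{ts}$ are the geodesics, and parallel transport from $h$ to $he^s$ is $e^{-\operatorname{ad}s/2}$. The velocity $u$ of a curve $ce^{s(t)}$, and the covariant derivative along it, are given by
$$u=\frac{1-e^{-S}}{S}\,\dot s\quad(S=\operatorname{ad}s),\qquad \nabla_tY=\dot Y+\tfrac12[u,Y].\tag{1.1}$$
We write $d$ for the distance in $\mathcal M_x$ and $\log_h$ for the inverse of $s\mapsto he^s$. The standard facts on Hadamard manifolds that we use can be found in [BH].

### 1.2 Maximal weights without completeness

For a smooth convex function $\Psi$ on a Hadamard manifold and a geodesic ray $\gamma$, put
$$\Psi^\infty(\gamma)=\lim_{t\to\infty}(\Psi\circ\gamma)'(t)=\lim_{t\to\infty}\Psi(\gamma(t))/t\in(-\infty,\infty].$$
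For $\gamma(t)=he^{tu}$ we write $\Psi^\infty(h,u)$. The next lemma is known [KL, Lemma 2.10].

**Lemma 1.1.** *If $d(\gamma(t),\gamma'(t))\le C$ for all $t\ge0$, then $\Psi^\infty(\gamma)=\Psi^\infty(\gamma')$.*

**Proof.** Let $\gamma_T:[0,T]\to\mathcal M_x$ be the geodesic from $\gamma'(0)$ to $\gamma(T)$. Convexity of the distance gives $d(\gamma_T(t),\gamma'(t))\le Ct/T$. Also
$$\Psi(\gamma_T(t))\le(1-t/T)\Psi(\gamma'(0))+(t/T)\Psi(\gamma(T)).$$
As $T\to\infty$ we get $\Psi(\gamma'(t))\le\Psi(\gamma'(0))+t\Psi^\infty(\gamma)$. Hence $\Psi^\infty(\gamma')\le\Psi^\infty(\gamma)$, and the roles can be exchanged. ∎

Regard $\varphi$ as an equivariant map $\hat Q\to F$, and let $i\mu_h(\varphi)\in\mathfrak p_h$ be represented by $i\mu(\varphi(q))$ in a frame $q\in h$. This vector field on $\mathcal M_x$ is the gradient of the *Kempf–Ness function*
$$\Psi(ce^s)=\int_0^1\langle i\mu_{ce^{ts}}(\varphi),s\rangle\,dt,$$
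where $c$ is a base point (see [Mu1]; no hypothesis on $F$ is involved). The second derivative of $\Psi$ along $he^{tu}$ at $t=0$ is a positive multiple of $|u^\#(\varphi)|^2$. So $\Psi$ is convex, and it is affine on this ray exactly when $u^\#(\varphi)=0$. If $\xi$ represents $u$ in the frame $q\in h$, then
$$\Psi^\infty(h,u)=\lambda^\xi(\varphi(q)),\qquad \lambda^\xi(y):=\lim_{t\to\infty}\langle i\mu(e^{t\xi}y),\xi\rangle .$$

For $\xi\in\mathfrak p$ let $\hat G(\xi)$ be the parabolic subgroup of those $b$ for which $e^{t\xi}be^{-t\xi}$ converges as $t\to\infty$. Let $\mathfrak u(\xi)\subset\mathfrak g$ be the sum of the negative eigenspaces of $\operatorname{ad}\xi$. The definition shows at once that

$$\text{for } b\in\hat G(\xi),\text{ the rays } qe^{-t\xi/2}\hat K \text{ and } qbe^{-t\xi/2}\hat K \text{ stay at bounded distance.}\tag{1.2}$$

In [LT], energy completeness serves to obtain the following invariance.

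**Proposition 1.2.** *For every $F$, $y\in F$, $\xi\in\mathfrak p$ and $b\in\hat G(\xi)$, one has $\lambda^\xi(by)=\lambda^\xi(y)$.*

**Proof.** Let $\mathfrak k^\perp$ be the orthogonal complement of $\mathfrak k$ in $\hat{\mathfrak k}$; it commutes with $\mathfrak k$. By the Levi and polar decompositions, $\hat G(\xi)$ is generated by $G\cap\hat G(\xi)$, the centralizer $Z_{\hat K}(\xi)$, and the elements $e^\eta$ with $\eta\in i\mathfrak k^\perp$. For the first subgroup, apply (1.2) and Lemma 1.1 to the Kempf–Ness function of $y$. For the second, use the equivariance of $\mu$.

For $b=e^\eta$, average the Kähler form over $\hat K$. Since $\mu$ is $\hat K$-equivariant, it remains a moment map. The pull-back of the averaged form under $(z_1,z_2)\mapsto e^{z_1\xi+z_2\eta}y$ is a closed semipositive $(1,1)$-form, invariant under imaginary translations. Closedness implies that the Gram matrix of $(\xi^\#,\eta^\#)$ at $e^{t\xi+r\eta}y$ is the Hessian of a convex function $f(t,r)$. The functions $\partial_tf$ and $\langle i\mu(e^{t\xi+r\eta}y),\xi\rangle$ have the same differential. By Lemma 1.1 in the Euclidean plane, their limits as $t\to\infty$ do not depend on $r$. ∎

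### 1.3 Invariant convex functions

**Lemma 1.3.** *Let $\psi:\mathfrak p\to\mathbb R$ be smooth, convex and $\hat K$-invariant, and put $f(ce^s)=\psi(s)$. Then $f$ is convex on $\mathcal M_x$, and $\nabla f(ce^s)=\nabla\psi(s)$. This vector is fixed by parallel transport from $c$ to $ce^s$. For $\psi=\frac12|s|^2$ one has $\operatorname{Hess}f\ge1$.*

**Proof.** Put $y=\nabla\psi(s)$ and $S=\operatorname{ad}s$. Let $H\ge0$ be the complex linear extension of $\operatorname{Hess}\psi(s)$. Invariance gives $[s,y]=0$. So $y$ is fixed by parallel transport, and $\langle y,u\rangle=\langle y,\dot s\rangle$ in (1.1). Thus $y=\nabla f$.

Differentiating $[s,y]=0$ gives $SH=\operatorname{ad}y$. The three operators are self-adjoint, so $S$ and $H$ commute. By (1.1),
$$\nabla_ty=H\dot s-\tfrac12SHu=H\theta(S)u,\qquad\theta(a)=\tfrac a2\coth\tfrac a2\ge1 .$$
The operator $H\theta(S)\ge H$ commutes with $e^{S/2}$. It is therefore the Hessian of $f$ transported to $c$. ∎

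## 2. The stability conditions

### 2.1 Test directions and their degree

A *test direction* $\zeta=(\xi,\rho)$ consists of $\xi\in\mathfrak p$ and a meromorphic reduction $\rho$ of $\hat Q$ to $\hat G(\xi)$. The latter is a holomorphic reduction $\hat Q^\rho$ over the complement $X_\rho$ of an analytic set of codimension at least two. We identify $(\xi,\rho)$ with $(\operatorname{Ad}_{k^{-1}}\xi,\rho k)$ for $k\in\hat K$, and put $|\zeta|=|\xi|$.

For $h\in\mathcal R$, the intersection $h\cap\hat Q^\rho$ is a $Z_{\hat K}(\xi)$-reduction. So $\xi$ defines a section $\sigma_h(\zeta)$ of $\mathfrak p_h$ over $X_\rho$, and this section determines $\zeta$.

We quote two results from [LT, §§2.2.1, 3.2, 6.6]. They do not involve $F$, and the second rests on the regularity theorem of [UY]. A subscript $a$ denotes the component in the $a$-eigenspace of $\operatorname{ad}\sigma$.

**Proposition 2.1** ([LT]).

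1. *The section $\sigma=\sigma_h(\zeta)$ is of class $L^2_1$, and $(\partial_h\sigma)_a=0$ for $a\le0$. The number*
$$D(\zeta)=\int\Big(\langle\kappa(h),\sigma\rangle+\sum_{a>0}a^{-1}|(\partial_h\sigma)_a|^2\Big)d\nu$$
*does not depend on $h$ or $P_0$. It is $\frac{2\pi}{(n-1)!}\deg(\rho,\langle\xi,\cdot\rangle)$, the degree being taken against $w\omega^{n-1}$.*
2. *Conversely, let $\sigma$ be an $L^2_1$ section of $\mathfrak p_h$ whose conjugacy class is almost everywhere constant, and with $(\partial_h\sigma)_a=0$ almost everywhere for $a\le0$. Then $\sigma=\sigma_h(\zeta)$ for a test direction $\zeta$.*

**Lemma 2.2.** *Over $X_\rho$, the rays $he^{t\sigma_h(\zeta)}$ for different $h\in\mathcal R$ are asymptotic. Moreover*
$$\langle s,\sigma_{ce^s}(\zeta)\rangle\le\langle s,\sigma_c(\zeta)\rangle .$$

**Proof.** The first claim is (1.2). It follows that $-\sigma_h(\zeta)$ is the gradient at $h$ of $|\xi|$ times a Busemann function on $\mathcal M_x$. This function is convex along $ce^{ts}$. ∎

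### 2.2 Stability, semistability, polystability

**Definition 2.3.** A *potential* is a smooth function $\Psi:\mathcal M\to\mathbb R$ which is convex on each fibre. Its Hermitian–Einstein operator and its weight are
$$\Phi(h)=\kappa(h)+\nabla\Psi(h),\qquad W(\zeta)=D(\zeta)+\int\Psi^\infty(h,\sigma_h(\zeta))\,d\nu\in(-\infty,\infty].$$
The potential is *semistable* if $W\ge0$, and *stable* if $W(\zeta)>0$ for all $\zeta\ne0$.

The integrand in $W$ is an increasing limit of bounded continuous functions on $X_\rho$. By Lemmas 1.1 and 2.2 it does not depend on $h$.

The potential of a pair is its fibrewise Kempf–Ness function, based at any $c\in\mathcal R$. By Proposition 1.2 the integrand is then $\lambda^\xi(\varphi(q))$ for *any* $q\in\hat Q^\rho$. Thus $W$ is a holomorphic invariant, independent of $P_0$. For Gauduchon $g$ and an energy complete action, it is the total maximal weight of [LT] divided by the volume.

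**Definition 2.4.** A pair $\beta$ is *polystable* if it is semistable and, whenever $W(\xi,\rho)=0$, there is $v\in\mathfrak g_\beta$ with $v(q)\in\xi+\mathfrak u(\xi)$ for all $q\in\hat Q^\rho$.

The set $\xi+\mathfrak u(\xi)$ is the orbit of $\xi$ under $\hat G(\xi)$. So the last condition means that $v-\sigma_h(\zeta)\in\mathfrak u(\sigma_h(\zeta))$ on $X_\rho$, for one and then all $h$.

The definition in [LT] asks for such a $v$ coming from a holomorphic $Z_{\hat G}(\xi)$-reduction, and asks in addition that $\mathfrak g_\beta$ be reductive. It therefore implies Definition 2.4.

## 3. Pairs with a Hermitian–Einstein reduction are polystable

**Proposition 3.1.** *For every potential, every $h\in\mathcal R$ and every $\zeta$,*
$$W(\zeta)\ge\int\langle\Phi(h),\sigma_h(\zeta)\rangle\,d\nu .\tag{3.1}$$
*For a pair, equality holds if and only if $\sigma_h(\zeta)\in\mathfrak g_\beta$.*

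**Proof.** Put $\sigma=\sigma_h(\zeta)$. The difference of the two sides is the integral of
$$\sum_{a>0}a^{-1}|(\partial_h\sigma)_a|^2+\big(\Psi^\infty(h,\sigma)-\langle\nabla\Psi(h),\sigma\rangle\big),$$
and both terms are non-negative. The first vanishes almost everywhere exactly when $\bar\partial\sigma=(\partial_h\sigma)^*=0$. Since $\sigma\in L^2_1$, this means that $\sigma$ is holomorphic on $X$. For a pair, the second term vanishes exactly where $\sigma^\#(\varphi)=0$. ∎

**Theorem 3.2.** *If $\Phi(h)=0$ for some $h\in\mathcal R$, then the pair $\beta$ is polystable.*

**Proof.** By (3.1), $W\ge0$. If $W(\zeta)=0$, then equality holds in (3.1), and we take $v=\sigma_h(\zeta)$. ∎

## 4. The correspondence for arbitrary pairs

This section proves the following two theorems.

**Theorem 4.1.** *Let $\beta$ be a polystable pair, with arbitrary Hamiltonian Kähler fibre $F$. For every $P_0$ there is $h\in\mathcal R$ with $\Phi(h)=0$.*

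In the setting of [LT], Theorem 3.3 of that paper now shows that the two notions of polystability agree. The reductivity of $\mathfrak g_\beta$ is thus a consequence of the other conditions.

**Theorem 4.2.** *Consider any pair, or more generally any potential.*

1. *The function $W(\zeta)+\frac12|\zeta|^2$ has a unique minimizer $\zeta^*$, and $W(\zeta^*)=-|\zeta^*|^2$. One has $\zeta^*=0$ exactly in the semistable case. Otherwise the minimizers of $W(\zeta)/|\zeta|$ are the positive multiples of $\zeta^*$.*
2. *For $1\le p\le\infty$,*
$$\inf_{h\in\mathcal R}\|\Phi(h)\|_p=|\zeta^*|=\max\Big(0,\ \sup_{\zeta\ne0}\frac{-W(\zeta)}{|\zeta|}\Big).$$
*In particular, semistability is equivalent to $\inf_h\sup_X|\Phi(h)|=0$.*
3. *For $c\in\mathcal R$ and $\varepsilon>0$, the equation*
$$\Phi(ce^s)+\varepsilon s=0\tag{$e_\varepsilon$}$$
*has a unique solution $s_\varepsilon$. Put $h_\varepsilon=ce^{s_\varepsilon}$. As $\varepsilon\to0$, $\Phi(h_\varepsilon)\to-\sigma_c(\zeta^*)$ in $L^p$ for all $p<\infty$, and $\sup_X|\Phi(h_\varepsilon)|\to|\zeta^*|$.*
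4. *Every $h\in\mathcal R$ satisfies $\|\Phi(h)+\sigma_h(\zeta^*)\|_2^2\le\|\Phi(h)\|_2^2-|\zeta^*|^2$.*

Except in §4.4, $\Psi$ is an arbitrary potential.

### 4.1 A priori estimates

The Chern connection of $he^s$ is that of $h$ plus $e^{-s}\partial_he^s$, and
$$F_{he^s}=F_h+\bar\partial(e^{-s}\partial_he^s)\tag{4.1}$$
(see [LT, §6.1]). By (1.1), the covariant derivative of $\kappa$ at $h$ in the direction $u$ is
$$L_hu=i\Lambda\bar\partial\partial_hu+\tfrac12[u,\kappa(h)].$$
This is an elliptic operator on $\mathfrak p_h$ with the scalar symbol of $P$, so it has index zero. Applying $P$ to $\langle u,u\rangle$ gives
$$\langle L_hu,u\rangle=\tfrac12P|u|^2+|\partial_hu|^2.\tag{4.2}$$
Put $\chi_t(a)=\int_0^te^{-ra}dr$.

**Lemma 4.3.** *For a smooth section $s$ of $\mathfrak p_h$ and $t>0$,*
$$\langle\kappa(he^{ts})-\kappa(h),s\rangle=\tfrac t2P|s|^2+|\chi_t(\operatorname{ad}s)^{1/2}\partial_hs|^2 .$$

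**Proof.** For $h_r=he^{rs}$ we have $\partial_{h_r}s=e^{-r\operatorname{ad}s}\partial_hs$. The $h_r$-norm of this form is the $h$-norm of $e^{-r\operatorname{ad}s/2}\partial_hs$. Insert this in (4.2), with $u=s$ and $h=h_r$, and integrate over $r\in[0,t]$. ∎

**Lemma 4.4.** *There is a constant $C_X$, depending only on $(X,g)$, such that for all $h,h'\in\mathcal R$*
$$\sup_Xd(h,h')\le\int d(h,h')\,d\nu+C_X\big(\|\Phi(h)\|_\infty+\|\Phi(h')\|_\infty\big).$$

**Proof.** Write $h'=he^s$, so that $d(h,h')=|s|$. Let $\alpha$ be the component of $\partial_hs$ in $\ker\operatorname{ad}s$. Lemma 4.3 and the convexity of $\Psi$ give
$$\tfrac12P|s|^2+|\alpha|^2\le\langle\Phi(h')-\Phi(h),s\rangle .$$
For $v=(|s|^2+\delta^2)^{1/2}$ we have $v\,\partial v=\langle\alpha,s\rangle$, so $|\partial v|\le|\alpha|$. Hence
$$vPv=\tfrac12P|s|^2+|\partial v|^2\le v\big(|\Phi(h)|+|\Phi(h')|\big).$$
Apply Lemma 6.1 to $v$ and let $\delta\to0$. ∎

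### 4.2 Solving the perturbed equation

**Proposition 4.5.** *Equation $(e_\varepsilon)$ has a unique smooth solution $s_\varepsilon$. With $A=\|\Phi(c)\|_\infty$, it satisfies*
$$\|\varepsilon s_\varepsilon\|_\infty\le A,\qquad\|s_\varepsilon\|_\infty\le\|s_\varepsilon\|_1+2C_XA.\tag{4.3}$$

**Proof.** For $c'\in\mathcal R$, the potential $\Psi+\frac\varepsilon2d(c',\cdot)^2$ has fibrewise Hessian at least $\varepsilon$ by Lemma 1.3. Its operator is
$$\Phi_{c'}(h)=\Phi(h)-\varepsilon\log_hc',$$
and $(e_\varepsilon)$ is the equation $\Phi_c=0$.

If $h$ and $he^s$ are zeros of $\Phi_{c'}$, Lemma 4.3 gives $\frac12P|s|^2+\varepsilon|s|^2\le0$, so $s=0$. This proves uniqueness.

The linearization $L$ of $\Phi_{c'}$ at a zero $h$ is $L_h$ plus the Hessian of the potential. By (4.2), $\langle Lu,u\rangle\ge\frac12P|u|^2+\varepsilon|u|^2$. At a maximum of $|u|$ this gives
$$\varepsilon\|u\|_\infty\le\|Lu\|_\infty.\tag{4.4}$$
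Having index zero, $L$ is an isomorphism $C^{2,1/2}\to C^{0,1/2}$.

Put $c_t=ce^{(1-t)\Phi(c)/\varepsilon}$ for $0\le t\le1$. Then $c$ is a zero of $\Phi_{c_0}$, and $c_1=c$. By the implicit function theorem and elliptic regularity, the set of $t$ for which $\Phi_{c_t}$ has a smooth zero $h^t$ is open, and $h^t$ is differentiable in $t$. Differentiating the equation gives
$$L\dot h^t=\varepsilon\,(d\log_{h^t})(\dot c_t).$$
In non-positive curvature $\log_h$ is 1-Lipschitz, so (4.4) yields $\|\dot h^t\|_\infty\le A/\varepsilon$.

If $h^t$ exists on $[0,t_*)$, it therefore converges uniformly as $t\to t_*$. By Lemma 6.2 the limit is a smooth zero of $\Phi_{c_{t_*}}$. Hence $h^1$ exists, and $d(c,h^1)\le A/\varepsilon$. This is the first inequality in (4.3). It says that $\|\Phi(h_\varepsilon)\|_\infty\le A$, so the second follows from Lemma 4.4. ∎

### 4.3 The limit $\varepsilon\to0$

For $t>0$ and a section $\sigma\in L^2_1\cap L^\infty$ of $\mathfrak p_c$, put
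$$B_t(\sigma)=\int\Big(\langle\kappa(c),\sigma\rangle+|\chi_t(\operatorname{ad}\sigma)^{1/2}\partial_c\sigma|^2+\langle\nabla\Psi(ce^{t\sigma}),\sigma\rangle\Big)d\nu .$$
Each term of the integrand is non-decreasing in $t$. For smooth $\sigma$, Lemma 4.3 gives $B_t(\sigma)=\int\langle\Phi(ce^{t\sigma}),\sigma\rangle d\nu$. In particular
$$B_l(s_\varepsilon/l)=-\varepsilon\|s_\varepsilon\|_2^2/l\qquad(l>0).\tag{4.5}$$

**Proposition 4.6.** *Let $\sigma_j$ be uniformly bounded smooth sections of $\mathfrak p_c$. Suppose that $l_j\to\infty$ and $\limsup B_{l_j}(\sigma_j)\le b<\infty$. Then a subsequence converges in every $L^p$, $p<\infty$, to $\sigma_c(\zeta)$ for a test direction $\zeta$ with $W(\zeta)\le b$.*

**Proof.** By monotonicity, $\limsup_jB_t(\sigma_j)\le b$ for each fixed $t$. Take $t=1$. The first and third terms of $B_1(\sigma_j)$ are bounded, and $\chi_1$ has a positive lower bound on the spectra of the $\operatorname{ad}\sigma_j$. So $\partial_c\sigma_j$ and its conjugate $\bar\partial\sigma_j$ are bounded in $L^2$. A subsequence converges to some $\sigma$ weakly in $L^2_1$ and almost everywhere. Being uniformly bounded, it converges in every $L^p$, $p<\infty$.

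Fix $t$. The operators $\chi_t(\operatorname{ad}\sigma_j)^{1/2}$ converge boundedly almost everywhere. Hence $\chi_t(\operatorname{ad}\sigma_j)^{1/2}\partial_c\sigma_j$ converges weakly in $L^2$ to $\chi_t(\operatorname{ad}\sigma)^{1/2}\partial_c\sigma$. The other two terms converge by dominated convergence. Lower semicontinuity of the norm gives $B_t(\sigma)\le b$.

Now let $t\to\infty$. The function $\chi_t(a)$ increases to $1/a$ for $a>0$ and to $\infty$ for $a\le0$. By monotone convergence, $(\partial_c\sigma)_a=0$ almost everywhere for $a\le0$.

In particular $\partial_c\sigma$ lies in the image of $\operatorname{ad}\sigma$. Let $f$ be a real $\hat K$-invariant polynomial on $\mathfrak p$, extended to $\mathfrak g$. Its differential at $\sigma$ vanishes on that image. So the real function $f(\sigma)\in L^2_1$ satisfies $\partial f(\sigma)=0$, and is constant. Such polynomials separate the $\hat K$-orbits, so $\sigma$ has constant conjugacy class.

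By Proposition 2.1, $\sigma=\sigma_c(\zeta)$ for some $\zeta$, and $W(\zeta)=\lim_tB_t(\sigma)\le b$. ∎

**Proposition 4.7.** *Either $\Phi$ has a zero, or there are $\varepsilon_j\to0$ such that $s_{\varepsilon_j}/\|s_{\varepsilon_j}\|_2\to\sigma_c(\zeta)$ in $L^2$, with $|\zeta|=1$ and $W(\zeta)\le0$. In particular, the operator of a stable potential has a zero.*

**Proof.** Suppose that $l_j=\|s_{\varepsilon_j}\|_2\to\infty$ for some $\varepsilon_j\to0$. By (4.3) the sections $s_{\varepsilon_j}/l_j$ are uniformly bounded. By (4.5), Proposition 4.6 applies with $b=0$.

Otherwise (4.3) bounds $s_\varepsilon$ uniformly for $\varepsilon\le1$. Then $\|\Phi(h_\varepsilon)\|_\infty\to0$, and the inequality $B_1(s_\varepsilon)\le0$ bounds $s_\varepsilon$ in $L^2_1$. Choose $\varepsilon_j\to0$ such that $s_{\varepsilon_j}$ converges in $L^1$. The exponential map is Lipschitz on bounded sets, so $\int d(h_{\varepsilon_j},h_{\varepsilon_k})d\nu\to0$ as $j,k\to\infty$. By Lemma 4.4 the sequence $h_{\varepsilon_j}$ converges uniformly. By Lemma 6.2 its limit is a smooth zero of $\Phi$. ∎

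### 4.4 Proof of Theorem 4.1

Let $\operatorname{Aut}(\beta)$ be the group of holomorphic sections of $\hat Q\times_{\rm Ad}G$ which fix $\varphi$. A faithful representation of $\hat G$ gives a holomorphic vector bundle $E$. It realizes $\operatorname{Aut}(\beta)$ as a closed subgroup of the units of the finite dimensional algebra $H^0(\operatorname{End}E)$. So $\operatorname{Aut}(\beta)$ is a Lie group, with Lie algebra $\mathfrak g_\beta$. It acts on $\mathcal M$ by fibrewise isometries, and $\Phi$ is equivariant.

Let $T\subset\operatorname{Aut}(\beta)$ be a maximal compact connected abelian subgroup, and put $\mathfrak a=i\operatorname{Lie}(T)$. The fibrewise barycentre of the $T$-orbit of any reduction is a $T$-invariant reduction $c$. It is smooth by the implicit function theorem, because it minimizes a smooth function with fibrewise Hessian at least $1$. By uniqueness, the solutions $h_\varepsilon$ and $s_\varepsilon$ based at $c$ are $T$-invariant.

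Let $v\in\mathfrak a$. Since $T$ preserves $h_\varepsilon$, $v$ is a section of $\mathfrak p_{h_\varepsilon}$. It is holomorphic, hence parallel. By Proposition 2.1, $\pm v=\sigma_{h_\varepsilon}(\zeta_\pm)$ for test directions $\zeta_\pm$, and equality holds in (3.1) for both. Semistability gives $\pm\int\langle\Phi(h_\varepsilon),v\rangle d\nu\ge0$. Therefore
$$\int\langle s_\varepsilon,v\rangle\,d\nu=0\qquad\text{for all }v\in\mathfrak a .$$

Suppose that $\Phi$ has no zero, and let $\sigma=\sigma_c(\zeta)$ be the limit given by Proposition 4.7. Then $\sigma$ is $T$-invariant and $L^2$-orthogonal to $\mathfrak a$, with $|\sigma|=1$ and $W(\zeta)=0$. By polystability there is $v\in\mathfrak g_\beta$ with $v-\sigma\in\mathfrak u(\sigma)$ almost everywhere. Since $T$ fixes $\sigma$, it preserves $\mathfrak u(\sigma)$. After averaging over $T$, we may assume that $v$ is $T$-invariant.

Almost everywhere $v$ is conjugate to $\xi$. If $\xi_1,\dots,\xi_m\in\mathbb R$ are the distinct eigenvalues of $\xi$ in our representation, then $\prod_k(v-\xi_k)=0$ in $H^0(\operatorname{End}E)$. So $v=\sum\xi_k\pi_k$ with complementary holomorphic projections $\pi_k$. It follows that $\exp(i\mathbb Rv)$ has compact closure in $\operatorname{Aut}(\beta)$. This group commutes with $T$, so maximality of $T$ gives $v\in\mathfrak a$.

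But $\langle\sigma,\mathfrak u(\sigma)\rangle=0$. Hence
$$0=\int\langle\sigma,v\rangle\,d\nu=\int|\sigma|^2d\nu=1,$$
a contradiction. ∎

### 4.5 Proof of Theorem 4.2

Fix $c$ and any sequence $\varepsilon_j\to0$. The sections $\sigma_j=\varepsilon_js_{\varepsilon_j}$ are uniformly bounded by (4.3), and $B_{1/\varepsilon_j}(\sigma_j)=-\|\sigma_j\|_2^2$ by (4.5). Pass to a subsequence along which $\|\sigma_j\|_2$ converges, and apply Proposition 4.6. A further subsequence converges in every $L^p$, $p<\infty$, to some $\sigma^*=\sigma_c(\zeta^*)$ with $W(\zeta^*)\le-|\zeta^*|^2$.

For any test direction $\zeta$, (3.1) and Lemma 2.2 give
$$W(\zeta)\ge-\int\langle\varepsilon s_\varepsilon,\sigma_{h_\varepsilon}(\zeta)\rangle\,d\nu\ge-\int\langle\varepsilon s_\varepsilon,\sigma_c(\zeta)\rangle\,d\nu .$$
In the limit,
$$W(\zeta)\ge-\int\langle\sigma^*,\sigma_c(\zeta)\rangle\,d\nu\ge-|\zeta^*|\,|\zeta| .\tag{4.6}$$
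Taking $\zeta=\zeta^*$ shows that $W(\zeta^*)=-|\zeta^*|^2$. Completing the square in (4.6) then gives
$$W(\zeta)+\tfrac12|\zeta|^2\ \ge\ W(\zeta^*)+\tfrac12|\zeta^*|^2+\tfrac12\|\sigma_c(\zeta)-\sigma^*\|_2^2 .$$
So $\zeta^*$ is the unique minimizer. The other claims in 1 follow from (4.6) and the equality case of the Cauchy–Schwarz inequality.

In particular $\zeta^*$ depends neither on $c$ nor on the subsequence. Hence the whole family $\varepsilon s_\varepsilon=-\Phi(h_\varepsilon)$ converges to $\sigma^*$. By (4.3),
$$\|\Phi(h_\varepsilon)\|_\infty\le\|\varepsilon s_\varepsilon\|_1+2C_XA\varepsilon\longrightarrow|\zeta^*| .$$
On the other hand, for every $h$, (3.1) gives
$$\int\langle\Phi(h),\sigma_h(\zeta^*)\rangle\,d\nu\le-|\zeta^*|^2 .\tag{4.7}$$
So $\|\Phi(h)\|_1\ge|\zeta^*|$. Since $\nu$ is a probability measure, this proves 2 and 3. Expanding the square and using (4.7) proves 4. ∎

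## 5. The range of the Hermitian–Einstein operator. Examples

The theorems of this section hold for every potential, and in particular for every pair.

### 5.1 Convex constraints

**Theorem 5.1.** *Let $\mathcal U\subset X\times\mathfrak p$ be open, and suppose that all its fibres $U_x$ are non-empty, convex and $\hat K$-invariant. Put $\ell_x(\xi)=\inf_{u\in U_x}\langle u,\xi\rangle$. The following are equivalent.*

1. *There is $h\in\mathcal R$ with $\Phi(h)(x)\in U_x$ for every $x\in X$.*
2. *$W(\xi,\rho)>\int\ell_x(\xi)\,d\nu(x)$ for every test direction with $\xi\ne0$.*

The function $x\mapsto\ell_x(\xi)$ is upper semicontinuous, so its integral exists in $[-\infty,\infty)$.

**Proof.** If 1 holds, then $\langle\Phi(h),\sigma_h(\zeta)\rangle>\ell_x(\xi)$ on $X_\rho$, because $U_x$ is open. So 2 follows from (3.1).

Assume 2. Choose smooth $\hat K$-invariant functions $w_i\ge0$, $i\in\mathbb N$, with compact support in $\mathcal U$, such that the sets $\{w_i>0\}$ cover $\mathcal U$. If $a_i>0$ decrease fast enough, the series
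$$Z(x,s)=\sum_ia_i\int_{\mathfrak p}e^{-\langle u,s\rangle}w_i(x,u)\,du$$
converges locally uniformly with all derivatives. Put $\psi=\log Z$. Then $\psi(x,\cdot)$ is the logarithm of the Laplace transform of a finite invariant measure, which is carried by $U_x$ and charges each of its non-empty open subsets. It has three properties.

- It is invariant, and convex by Hölder's inequality.
- $-\nabla_s\psi(x,s)\in U_x$, since this vector is the barycentre of a probability measure on the open convex set $U_x$.
- $\lim_{t\to\infty}\psi(x,t\xi)/t=-\ell_x(\xi)$, since $L^t$ norms tend to the essential supremum.

Fix $c\in\mathcal R$ and put $f(ce^s)=\psi(x,s)$ on $\mathcal M_x$. By Lemma 1.3, $\Psi+f$ is a potential. Computing its weight with the rays issuing from $c$, we find $W(\xi,\rho)-\int\ell_x(\xi)d\nu$. So $\Psi+f$ is stable by 2. Proposition 4.7 gives $h=ce^s$ with $\Phi(h)=-\nabla f(h)$. By Lemma 1.3 this equals $-\nabla_s\psi(x,s)$, which lies in $U_x$. ∎

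**Corollary 5.2.** *Let $N$ be an invariant norm on $\mathfrak p$ with dual norm $N^*$, and put*
$$\delta_N=\max\Big(0,\ \sup_{\xi\ne0}\frac{-W(\xi,\rho)}{N^*(\xi)}\Big).$$
*For a continuous function $f>0$ on $X$, there is $h$ with $N(\Phi(h))<f$ everywhere if and only if $\int f\,d\nu>\delta_N$. Consequently $\inf_h\|N(\Phi(h))\|_p=\delta_N$ for $1\le p\le\infty$.*

**Proof.** By (3.1), $\int N(\Phi(h))d\nu\ge\delta_N$ for all $h$. Conversely, apply Theorem 5.1 to $U_x=\{N<f(x)\}$, for which $\ell_x(\xi)=-f(x)N^*(\xi)$. ∎

### 5.2 The spectra of $\Phi$

Put $m(\tau,\xi)=\min_{k\in\hat K}\langle\operatorname{Ad}_k\tau,\xi\rangle$ for $\tau,\xi\in\mathfrak p$.

**Theorem 5.3.** *Let $1\le p<\infty$ and $\tau\in L^p(X,\mathfrak p)$. Let $\delta_h(x)$ be the distance from $\Phi(h)(x)$ to the $\hat K$-orbit of $\tau(x)$. Then $\inf_h\|\delta_h\|_p=0$ if and only if*
$$W(\xi,\rho)\ge\int m(\tau(x),\xi)\,d\nu(x)\quad\text{for all test directions.}\tag{5.1}$$

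**Proof.** Pointwise we have $\langle\Phi(h),\sigma_h(\zeta)\rangle\ge m(\tau,\xi)-|\xi|\delta_h$. So (5.1) is necessary, by (3.1).

Assume (5.1) and let $\delta>0$. Choose a continuous $\tau'$ with $\|\tau-\tau'\|_p<\delta$. Let $U_x$ be the open $\delta$-neighbourhood of the convex hull of the orbit of $\tau'(x)$. For $\xi\ne0$,
$$\int\ell_x(\xi)\,d\nu=\int m(\tau',\xi)\,d\nu-\delta|\xi|<\int m(\tau,\xi)\,d\nu .$$
Theorem 5.1 therefore gives $h$ with $\Phi(h)(x)\in U_x$ for all $x$. We move from the convex hull to the orbit by the classical device of rapid oscillation.

Fix finitely many compact sets which cover $X$ and over which the principal bundle $h$ is trivialized. Partition $X$ into finitely many Borel cells of diameter less than $1/j$, each contained in one of these sets. At a point $x_0$ of a cell, write
$$\Phi(h)(x_0)=\sum_ia_i\operatorname{Ad}_{k_i}\tau'(x_0)+e,$$
where the sum is a finite convex combination and $|e|<\delta$. Divide the cell into pieces whose measures are in the proportions $a_i$. On the $i$-th piece put $y_j(x)=\operatorname{Ad}_{k_i}\tau'(x)+e$.

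The sections $y_j$ of $\mathfrak p_h$ are uniformly bounded and lie within $\delta$ of the orbit of $\tau'$. By uniform continuity of $\tau'$ and $\Phi(h)$, they converge weakly to $\Phi(h)$ in $L^q$, where we fix a finite $q>\max(p,2n)$. Choose smooth $f_j$ with $\|f_j-(y_j-\Phi(h))\|_q\to0$.

By (4.2) and the maximum principle, $L_h+1:L^q_2\to L^q$ is injective, hence an isomorphism. The smooth solutions of $(L_h+1)u_j=f_j$ tend to $0$ weakly in $L^q_2$, and therefore strongly in $C^1$. By (4.1), for $|u|\le1$,
$$e^{\operatorname{ad}u/2}\,\Phi(he^u)=\Phi(h)+L_hu+O\big(|u|+|\nabla u|^2+|u|\,|\nabla^2u|\big).$$
For $u=u_j$ the error term tends to $0$ in $L^q$. Hence $e^{\operatorname{ad}u_j/2}\Phi(he^{u_j})-y_j\to0$ in $L^q$. Parallel transport preserves conjugacy classes, so $\limsup_j\|\delta_{he^{u_j}}\|_p\le2\delta$. ∎

Suppose now that $\hat G$ is connected, and let $\mathfrak c\subset\mathfrak p$ be a closed Weyl chamber. Each orbit meets $\mathfrak c$ exactly once, so $\Phi(h)$ has a *spectrum* $\operatorname{spec}\Phi(h):X\to\mathfrak c$. Put
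$$\Delta=\{\tau\in\mathfrak c\mid m(\tau,\xi)\le W(\xi,\rho)\text{ for all }(\xi,\rho)\}.$$

**Corollary 5.4.** *The set $\Delta$ is closed and convex. For $1\le p<\infty$, the closure of $\{\operatorname{spec}\Phi(h)\mid h\in\mathcal R\}$ in $L^p(X,\mathfrak c)$ is*
$$\Big\{\tau\ \Big|\ \int\tau\,d\nu\in\Delta\Big\}.$$
*If $\zeta^*=(\xi^*,\rho^*)$, the point of $\Delta$ nearest to the origin is the conjugate of $-\xi^*$ in $\mathfrak c$.*

**Proof.** For $\tau\in\mathfrak c$ we have $m(\tau,\xi)=\langle\tau,\xi^-\rangle$, where $\xi^-$ is the conjugate of $\xi$ in $-\mathfrak c$. This is linear in $\tau$. Also, the distance between two orbits is the distance between their points in $\mathfrak c$. The first two claims now follow from Theorem 5.3.

By Theorem 4.2(3), the conjugate of $-\xi^*$ belongs to $\Delta$. Any $\tau\in\Delta$ satisfies $-|\tau||\xi^*|\le W(\zeta^*)=-|\xi^*|^2$, so $|\tau|\ge|\xi^*|$. ∎

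Thus $\Delta$ plays the part of Kirwan's moment polytope, and $\beta$ is semistable exactly when $0\in\Delta$.

### 5.3 Examples

**Vector bundles.** Take $G=\hat G=GL(r,\mathbb C)$, the trace form, and $\Psi=0$. Normalize degrees so that a line bundle has degree $\int i\Lambda F\,d\nu$. A test direction is a filtration $\mathcal E_1\subset\dots\subset\mathcal E_l=\mathcal E$ by saturated subsheaves, with weights $\xi_1<\dots<\xi_l$. Its weight is
$$W=\xi_l\deg\mathcal E-\sum_{i<l}(\xi_{i+1}-\xi_i)\deg\mathcal E_i .$$
So $\Delta$ consists of the vectors $\tau_1\ge\dots\ge\tau_r$ such that $\sum\tau_i=\deg\mathcal E$ and $\tau_1+\dots+\tau_{\operatorname{rk}\mathcal F}\ge\deg\mathcal F$ for all saturated $\mathcal F\subset\mathcal E$. These are the vectors which dominate the Harder–Narasimhan type. By Corollary 5.4, functions $\tau_1\ge\dots\ge\tau_r$ can be approximated in $L^p$ by the eigenvalues of mean curvatures if and only if their means dominate this type.

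**The exponent $p=\infty$.** On $\mathbb P^2$, Serre's construction gives a locally free extension
$$0\to\mathcal O(1)\to\mathcal E\to\mathcal I_{x_0}\to0 .$$
Its two Harder–Narasimhan slopes are distinct. Its total Chern class $1+H+H^2$ does not factor over $\mathbb Z$, so $\mathcal E$ is not a sum of topological line bundles. Hence every mean curvature has a repeated eigenvalue at some point.

The convergence of $\Phi(h_\varepsilon)$ in Theorem 4.2(3) therefore cannot be made uniform, and Theorem 5.3 fails for $p=\infty$. Convexity cannot be dropped from Theorem 5.1 either: a small invariant neighbourhood of the orbit of the Harder–Narasimhan type satisfies condition 2 but not condition 1.

**A fibre which is not energy complete.** Let $\mathbb C^*$ act on $F=\mathbb C^*=\{e^{t+i\theta}\}$, with Kähler form $(1+t^2)^{-1}dt\wedge d\theta$. The metric is complete, and the moment map is $\arctan t$ up to a constant. The curves $t\to\pm\infty$ have finite energy and no limit. The theorem of [LT] does not cover this fibre, whereas all the theorems above do.

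## 6. Appendix

**Lemma 6.1.** *There is a constant $C_X$ such that, for every smooth real $u$ and every constant $b\ge0$ with $Pu\le b$,*
$$\sup_Xu\le\int u\,d\nu+C_Xb .$$

**Proof.** The semigroup $e^{-tP}$ preserves positivity and constants, so $e^{-P}u\ge u-b$. The kernel of $e^{-P}$ with respect to $\nu$ is continuous and strictly positive. Let $\theta>0$ be its minimum. Then
$$u-b\le e^{-P}u\le\theta\int u\,d\nu+(1-\theta)\sup u .$$
Take the supremum and put $C_X=1/\theta$. ∎

The last lemma is a version of the blow-up argument of Donaldson [Do] and Simpson [Si].

**Lemma 6.2.** *Let $h_j\in\mathcal R$ converge uniformly to a section $h$. Suppose that $\kappa(h_j)=f_j(h_j)$, where the smooth bundle maps $f_j:\mathcal M\to\hat Q\times_{\rm Ad}\mathfrak g$ converge in $C^\infty_{\rm loc}$ to $f$. Then $h$ is smooth and $\kappa(h)=f(h)$.*

**Proof.** Embed $\hat G$ in $GL(N,\mathbb C)$ with $\hat K\subset U(N)$. The $h_j$ become Hermitian metrics on a holomorphic vector bundle. By (4.1), the section $i\Lambda F_{h_j}-\kappa(h_j)$ does not depend on $j$. In a local holomorphic frame, the matrices $H_j$ satisfy
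$$PH_j=H_j\,i\Lambda F_{h_j}+i\Lambda(\bar\partial H_j\,H_j^{-1}\wedge\partial H_j).\tag{6.1}$$
Hence $|PH_j|\le C(1+|dH_j|^2)$.

Let $m_j=\sup_X|\nabla h_j|$, computed with a fixed connection and attained at $x_j$. Suppose that $m_j\to\infty$ along a subsequence, with $x_j$ convergent. In a chart around the limit point, put $\tilde H_j(z)=H_j(x_j+z/m_j)$ for $|z|\le1$.

These maps have bounded gradient, and $|d\tilde H_j(0)|$ is bounded away from zero. By (6.1) they solve uniformly elliptic linear equations with uniformly smooth coefficients and bounded right hand sides. They are therefore bounded in $C^{1,1/2}$ on $|z|\le\frac12$. They converge uniformly to a constant, because $h_j\to h$ uniformly and $h$ is continuous. So they converge to this constant in $C^1$, a contradiction.

Thus $H_j$ is bounded in $C^1$. Applied to (6.1), the $L^p$ and Schauder estimates bound $H_j$ in every $C^k$, and we may pass to the limit. ∎
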